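\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}

\title{Low-rank approximations of the identity\\ and antipodal spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Is the best entrywise approximation of the identity by a matrix of small rank a Gram matrix? Let $\off(d,k)$ be the least possible size of the largest off-diagonal entry of a real matrix of order $d+k$ with unit diagonal and rank at most $d$. Let $\theta(d,k)$ be the same minimum over Gram matrices, which is the coherence of an optimal packing of $d+k$ lines in $\R^d$. Bukh and Cox raised the possibility that the first number is smaller than the second. We prove that they are equal whenever $d\leq3$ or $k\leq3$. We also prove that $1-\off(d,k)\sim1-\theta(d,k)$ as $k^{1/d}\to\infty$, uniformly in $d$, and express the common asymptotic value through the sphere packing density of $\R^{d-1}$. Both results hold more generally for symmetric matrices with at most $d$ positive eigenvalues. The tools are Minkowski's quadratic inequality and an entropy inequality for indefinite quadratic forms.
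\end{abstract}

\section{Introduction}

How close to the identity can a matrix of rank $d$ be? The natural way to get close is to choose $n$ unit vectors in $\R^d$ whose inner products are small in absolute value, and to take their Gram matrix. Together with their negatives, such vectors form an antipodal spherical code. A general matrix of rank $d$ has about twice as many parameters as a Gram matrix, and this paper asks whether the extra parameters are of any use. We work over the reals, and we write $n=d+k$, where $d,k\geq1$.

For a square matrix $A$, put $\off(A):=\max_{i\neq j}|A_{ij}|$. Following Bukh and Cox~\cite{BC}, we minimize this quantity over $n\times n$ matrices with unit diagonal:
\begin{align*}
\theta(d,k)&:=\min\{\off(A): \rk A\leq d,\ A\text{ is symmetric and positive semidefinite}\},\\
\off(d,k)&:=\min\{\off(A): \rk A\leq d\}.
\end{align*}
Finding $\theta(d,k)$ is the line packing problem \cite{CHS}. The parameter $\off(d,k)$ is the subject of Alon's lemma on perturbed identity matrices \cite{Alon}, and is a normalized form of the Kolmogorov width of the octahedron in $\ell_\infty^n$ (see \cite{Mal}). It can also be viewed as the line packing problem in which one may choose the norm on $\R^d$ along with the lines.

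The two parameters were known to agree when some packing attains a lower bound that is valid for all matrices of rank $d$. This happens for equiangular tight frames, which attain the Welch bound. It also happens when $k\in\{1,2,3,7,23\}$ and $\binom{k+1}{2}$ divides $n$, by the main result of~\cite{BC}. In their concluding remarks, Bukh and Cox suggest that general matrices may do better in other cases. We compare the two parameters without knowing the optimal packings. For this it is convenient to relax the problem further.

\begin{defn}
Let $\pos(d,k)$ be the minimum of $\off(A)$ over symmetric $n\times n$ matrices $A$ with unit diagonal and at most $d$ positive eigenvalues.
\end{defn}

The number of negative eigenvalues is not restricted here. If $\rk A\leq d$, then the quadratic form of $\frac12(A+A^T)$ vanishes on $\ker A$, and so it has at most $d$ positive eigenvalues. Therefore
\begin{equation}\label{eq:chain}
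\pos(d,k)\leq\off(d,k)\leq\theta(d,k).
\end{equation}

Our first result is exact.

\begin{theorem}\label{thm:exact}
We have $\pos(d,k)=\off(d,k)=\theta(d,k)$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $d\leq3$ and $k$ is arbitrary;
\item $k\leq3$ and $d$ is arbitrary.
\end{enumerate}
\end{theorem}

Thus every optimal packing in these ranges, such as those in \cite{CHS,MP}, is a best approximation of the identity among all matrices of its rank with unit diagonal. For example, $\off(3,2)=1/\sqrt5$ and $\off(3,4)=1/\sqrt3$.

Our second result holds in every dimension. Let $\Delta_m$ be the greatest density of a sphere packing in $\R^m$, let $\kappa_m$ be the volume of the unit ball of $\R^m$, and put $c_d:=d\kappa_d/(2\kappa_{d-1})$. Throughout the paper, the constants in $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:asym}
Let $d\geq2$ and $n=d+k$. Each of the numbers $1-\pos(d,k)$, $1-\off(d,k)$ and $1-\theta(d,k)$ equals
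\[
\Bigl(2+O\bigl(n^{-1/(3d-3)}\bigr)\Bigr)\Bigl(\frac{c_d\,\Delta_{d-1}}{n}\Bigr)^{2/(d-1)}.
\]
\end{theorem}

So, to leading order as $k^{1/d}\to\infty$, approximating the identity in rank $d$ is equivalent to packing spheres in $\R^{d-1}$. The constant is explicit for $d\in\{2,3,4,9,25\}$; see \cite{Hales,Via,CKMRV} for the last three cases. For instance,
\[
1-\off(3,k)\sim\frac{2\pi}{\sqrt3\,k}\qquad\text{and}\qquad 1-\off(4,k)\sim\Bigl(\frac{\pi^2}{2k}\Bigr)^{2/3}.
\]
For $\theta(d,k)$ with $d$ fixed, Theorem~\ref{thm:asym} is the classical statement that small caps pack like Euclidean balls. For $\off(d,k)$, the order of magnitude can be deduced from results on approximating convex bodies by polytopes, such as that of Nasz\'odi, Nazarov and Ryabogin~\cite{NNR}. The content of the theorem is the sharp constant, with no assumption of positivity.

The parameter $\pos$ also has a spectral meaning. The substitution $A=(\gamma I-C)/(\gamma-1)$ shows that $1+1/\pos(d,k)$ is the maximum of the $k$th largest eigenvalue of a symmetric $n\times n$ matrix $C$ with entries in $[-1,1]$. Nikiforov \cite{Nik} and Sivashankar, Tang and Wakhare \cite{STW} use such matrices to study the $k$th eigenvalue of a graph. Theorem~\ref{thm:exact} identifies this maximum with a line packing problem for $k\leq3$ and for $n-3\leq k<n$.

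To prove Theorem~\ref{thm:exact}, we penalize the negative part of a hypothetical counterexample and examine the Lagrange multipliers at a minimizer. They form an indefinite matrix, and we show that no such matrix exists. For $d\leq3$ we use the link between stresses on planar graphs and mixed volumes, which we take from Lov\'asz \cite{Lov} and Izmestiev \cite{Izm}.

Theorem~\ref{thm:asym} rests on an entropy inequality. Let $[\cdot,\cdot]$ be a symmetric bilinear form on $\R^n$ with at most $d$ positive eigenvalues, and let $\sigma$ be a finite Borel measure on $\R^n$ with compact support. For a probability measure $\pi=f\sigma$ and independent $Z,Z'\sim\pi$, put
\[
h(\pi):=-\E\log f(Z),\qquad V(\pi):=\tfrac12\E[Z-Z',Z-Z']=\E[Z,Z]-[\E Z,\E Z].
\]

\begin{defn}
A linear map $L\colon\R^n\to\R^d$ is a \emph{majorant} if $\|Lz\|^2\geq[z,z]$ for all $z\in\R^n$.
\end{defn}

\begin{lemma}\label{lem:entropy}
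Suppose that $\supp\sigma$ lies in no affine hyperplane, and that $[z-z',z-z']\geq0$ for all $z,z'\in\supp\sigma$. Let $r,\rho>0$ be such that $\sigma(L^{-1}B)\leq\rho\vol B$ for every majorant $L$ and every closed ball $B\subseteq\R^d$ of radius $r$. Then every probability measure $\pi=f\sigma$ satisfies
\[
h(\pi)\leq\log\rho+\frac d2\log\Bigl(\frac{2\pi e}{d}\bigl(\sqrt{V(\pi)}+r\bigr)^2\Bigr).
\]
\end{lemma}

For a positive definite form, this is the usual bound on entropy in terms of variance. In general, $V(\pi)$ is a difference of two variances, both of which may be huge, and the lemma says that this cancellation does not help. It is a relative of the entropic Blaschke--Santal\'o inequality. The proof uses linear tilts, as do Eldan's stochastic localization \cite{Eld} and the proof of that inequality by Courtade, Fathi and Mikulincer~\cite{CFM}.

Section~\ref{sec:lower} contains the lower bounds on $\pos(d,k)$, including the proof of Theorem~\ref{thm:exact}. Section~\ref{sec:upper} gives the construction that completes Theorem~\ref{thm:asym}. We do not decide whether $\off(d,k)=\theta(d,k)$ for all $d$ and $k$. The remaining cases are discussed in Section~\ref{sec:remarks}.

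\section{Lower bounds}\label{sec:lower}

\paragraph{An indefinite stress.} Both parts of Theorem~\ref{thm:exact} start from the following lemma.

\begin{lemma}\label{lem:stress}
Suppose that $\pos(d,k)<\theta(d,k)$. Then there are a matrix $M\in\R^{n\times d}$ of rank $d$, a nonzero positive semidefinite matrix $Q$ and a symmetric matrix $\Omega$ with the following properties. The matrix $A=MM^T-Q$ has unit diagonal, the number $\epsilon=\off(A)$ satisfies $0<\epsilon<\theta(d,k)\leq1$, and
\begin{equation}\label{eq:kkt}
\Omega M=0,\qquad \Omega Q=-Q^2,\qquad \Omega_{ij}A_{ij}=-\epsilon|\Omega_{ij}|\quad\text{for }i\neq j.
\end{equation}
In particular, $\Omega$ is negative definite on the range of $Q$.
\end{lemma}

\begin{proof}
Consider pairs $M\in\R^{n\times d}$, $N\in\R^{n\times n}$ such that $A=MM^T-Q$ has unit diagonal, where $Q=NN^T$. Every matrix in the definition of $\pos(d,k)$ has this form. Hence, for a sufficiently small $\eta>0$, the function
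\[
F(M,N):=\off(A)+\tfrac\eta2\tr Q^2
\]
takes a value below $\theta(d,k)$. Its sublevel sets are compact, because the $i$th row of $M$ has squared length $1+Q_{ii}$. Take a minimizer. Then $\epsilon<\theta(d,k)$, and so $Q\neq0$. Also $\epsilon>0$, since $A\neq I$.

Suppose that $\rk M<d$. After a rotation, the last column of $M$ is zero. Choose $i$ with $Q_{ii}>0$, replace the $i$th row of $M$ by $(0,\dots,0,1)$, and replace the $i$th row of $N$ by zero. This preserves the diagonal of $A$, does not increase $\off(A)$, and decreases $\tr Q^2$. That is impossible, so $\rk M=d$.

The triple $(M,N,\epsilon)$ minimizes $t+\frac\eta2\tr Q^2$ among triples $(M,N,t)$ with $A_{ii}=1$ and $\pm A_{ij}\leq t$ for $i<j$. The equality constraints have independent gradients, as the rows of $M$ are nonzero, and increasing $t$ makes all the inequalities strict. So Karush--Kuhn--Tucker multipliers exist. After division by $\eta$, they give a symmetric matrix $\Omega$ that satisfies the last condition in \eqref{eq:kkt} and makes $(M,N)$ a critical point of $\frac12\tr Q^2-\tr(\Omega A)$. Differentiating in $M$ gives $\Omega M=0$. Differentiating in $N$ gives $(\Omega+Q)N=0$, and hence $\Omega Q=-Q^2$.
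\end{proof}

\paragraph{The case $d\leq3$.} We need Minkowski's quadratic inequality in the following form. For an edge $e$ of a convex polytope in $\R^3$, let $\ell_e$ be its length and let $\Gamma_e\subseteq S^2$ be the arc formed by its outer unit normals. Derivatives and integrals along arcs are taken with respect to arc length.

\begin{fact}[Minkowski; Shenfeld and van Handel \cite{SvH}]\label{fact:mink}
Let $P\subseteq\R^3$ be a convex polytope, and let $f\colon\R^3\to\R$ be continuous, positively homogeneous and piecewise linear. If $\sum_e\ell_e\int_{\Gamma_e}f=0$, then
\[
\sum_e\ell_e\int_{\Gamma_e}\bigl((f')^2-f^2\bigr)\geq0.
\]
\end{fact}

Indeed, by the quantum graph formula of \cite{SvH}, the form $\mathcal E(f,g)=\sum_e\ell_e\int_{\Gamma_e}(fg-f'g')$ is six times the mixed volume of $f$, $g$ and $P$, whenever $f$ and $g$ are differences of support functions. Minkowski's inequality, in its standard extension to such differences, says that $\mathcal E(f,1)^2\geq\mathcal E(f,f)\,\mathcal E(1,1)$. The form $\mathcal E$ is Minkowski additive in $P$, so the case of a lower-dimensional $P$ follows by adding a small cube and passing to the limit.

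\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
By \eqref{eq:chain}, it suffices to rule out $\pos(d,k)<\theta(d,k)$. Suppose that this holds, and apply Lemma~\ref{lem:stress}. We will show that $\Omega$ is positive semidefinite, which is a contradiction.

Define a graph on the vertex set $\{\pm e_1,\dots,\pm e_n\}\subseteq\R^n$ by joining $u$ and $v$ if $u\neq\pm v$ and $\omega_{uv}:=-u^T\Omega v$ is positive. Each nonzero entry $\Omega_{ij}$ with $i<j$ gives two edges, which are negatives of each other. We have $u^TAv\leq\epsilon$ for all distinct vertices, and by \eqref{eq:kkt} equality holds on edges. Put $m_v:=M^Tv$, regarded as a nonzero vector in $\R^3$. The equation $\Omega M=0$ becomes
\begin{equation}\label{eq:equil}
\sum_{u\sim v}\omega_{uv}m_u=(v^T\Omega v)\,m_v .
\end{equation}

We first show that the vectors $m_v$ draw the graph on the sphere without crossings. Let $c$ and $c'$ be nonnegative functions on the vertices, each supported within a single vertex or edge, and suppose that $\sum c_vm_v=\sum c'_vm_v$. We claim that $c=c'$. Subtracting $\min(c,c')$, we may assume that the supports are disjoint. The vector $z=\sum(c_v-c'_v)v$ satisfies $M^Tz=0$, and therefore
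\[
0\geq z^TAz\geq(1-\epsilon)\sum_v\bigl(c_v^2+(c'_v)^2\bigr)+\epsilon\Bigl(\sum_vc_v-\sum_vc'_v\Bigr)^2 .
\]
As $0<\epsilon<1$, this forces $c=c'=0$, which proves the claim. Consequently, for each edge $uv$, the vectors $m_u,m_v$ generate a two-dimensional cone $K_{uv}$. Two of these cones meet only at the origin or along the ray of a common vertex. Let $\Sigma$ be the union of the cones.

Next we build a polytope by Maxwell's lifting. Put $\ell_{uv}:=\omega_{uv}\|m_u\times m_v\|$. For $x\notin\Sigma$, take a generic path from a fixed base point to $x$. Each time the path crosses a cone $K_{uv}$, record $\ell_{uv}$ times the unit normal of the cone that points in the direction of crossing. Let $p(x)$ be the sum of the recorded vectors. By \eqref{eq:equil}, a small loop around the ray through $m_v$ contributes
\[
\pm\sum_{u\sim v}\omega_{uv}\,m_v\times m_u=0 .
\]
Since $S^2$ is simply connected, $p(x)$ does not depend on the path. The jumps of $p$ are normal to the cones, so $x\mapsto\langle p(x),x\rangle$ extends to a continuous, positively homogeneous, piecewise linear function. Its slope is nondecreasing along every generic line. Hence it is convex, and it is the support function of a polytope $P$. The arcs $\Gamma_{uv}:=K_{uv}\cap S^2$ subdivide the arcs $\Gamma_e$ of $P$, and $\ell_{uv}=\ell_e$ whenever $\Gamma_{uv}\subseteq\Gamma_e$.

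Now fix $y\in\R^n$, and write $y_v:=\langle y,v\rangle$. Define $f$ on each cone $K_{uv}$ by $f(am_u+bm_v)=ay_u+by_v$. This is consistent by the claim above. Extend $f$ to a piecewise linear homogeneous function on $\R^3$, using a triangulation of the sphere in which the arcs are unions of edges. The function $f$ is odd on $\Sigma$, and the weighted arcs are centrally symmetric. So $\sum_{uv}\ell_{uv}\int_{\Gamma_{uv}}f=0$, and Fact~\ref{fact:mink} applies.

Let $\alpha$ be the length of $\Gamma_{uv}$. On this arc we have $f''=-f$, and the values of $f$ at its ends are $a=y_u/\|m_u\|$ and $b=y_v/\|m_v\|$. Integration by parts gives
\begin{align*}
\ell_{uv}\int_{\Gamma_{uv}}\bigl((f')^2-f^2\bigr)
&=\ell_{uv}\,\frac{(a^2+b^2)\cos\alpha-2ab}{\sin\alpha}\\
&=\omega_{uv}\langle m_u,m_v\rangle\Bigl(\frac{y_u^2}{\|m_u\|^2}+\frac{y_v^2}{\|m_v\|^2}\Bigr)-2\omega_{uv}y_uy_v .
\end{align*}
Summing over the edges and using \eqref{eq:equil}, we obtain
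\[
0\leq\sum_v(v^T\Omega v)\,y_v^2-2\sum_{uv}\omega_{uv}y_uy_v=2\,y^T\Omega y .\qedhere
\]
\end{proof}

\paragraph{The case $k\leq3$.} Here the low-dimensional object is $\Omega$ itself. As in \cite{BC}, we work with the linear dependencies among the rows of $M$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
Again suppose that $\pos(d,k)<\theta(d,k)$, and apply Lemma~\ref{lem:stress}. Since $\rk M=d$, we have $\rk\Omega\leq k\leq3$. By \eqref{eq:kkt} we have $\Omega A=Q^2$, and the diagonal of this identity reads
\[
\Omega_{ii}=\epsilon\sum_{j\neq i}|\Omega_{ij}|+(Q^2)_{ii}.
\]
So if $S$ is the set of indices of the nonzero rows of $\Omega$, then $\Omega_{ii}>0$ for all $i\in S$. Put $\gamma:=1+1/\epsilon$ and $C:=\gamma I-A/\epsilon$. Then $C$ has unit diagonal, and
\begin{equation}\label{eq:C}
|C_{ij}|\leq1\quad\text{and}\quad C_{ij}\Omega_{ij}=|\Omega_{ij}|\qquad\text{for all }i,j.
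\end{equation}
The matrix $\Omega$ has positive trace and a negative eigenvalue. Hence it has one or two positive eigenvalues.

\emph{Case 1: $\Omega$ has one positive eigenvalue.} Write $\Omega_{ij}=a_ia_j-\langle b_i,b_j\rangle$ with scalars $a_i$ and vectors $b_i$. For $i\in S$ we have $|a_i|>\|b_i\|$. So \eqref{eq:C} gives $C_{ij}=\sgn(a_ia_j)$ for $i,j\in S$, and the block $C_{SS}$ has rank one. The matrix $\Omega C=\gamma\Omega-Q^2/\epsilon$ is symmetric, and its rows outside $S$ vanish. Its only nonzero block is therefore $\Omega_{SS}C_{SS}$, and $\rk(\Omega C)\leq1$. But $\Omega C$ has positive trace by \eqref{eq:C}, and it is negative definite on the range of $Q$. This is a contradiction.

\emph{Case 2: $\Omega$ has two positive eigenvalues.} Now $k=3$, the matrix $\Omega$ has exactly one negative eigenvalue, and $\rk Q=1$. Write $\Omega=uu^T+vv^T-ww^T$, where $u,v,w$ are orthogonal eigenvectors and $w$ spans the range of $Q$. All three are orthogonal to the columns of $M$. Hence
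\[
Cu=\gamma u,\qquad Cv=\gamma v,\qquad Cw=\gamma'w\quad\text{for some }\gamma'>\gamma .
\]
We will deduce that $\gamma\leq n/4$.

Put $x_i:=(u_i,v_i,w_i)$, and give $\R^3$ the Lorentzian form $[\cdot,\cdot]$ with matrix $\operatorname{diag}(1,1,-1)$. Then $[x_i,x_j]=\Omega_{ij}$, and $x_i\neq0$ exactly when $i\in S$. With $D=\operatorname{diag}(\gamma,\gamma,\gamma')$ we have $Dx_i=\sum_lC_{il}x_l$, and so by \eqref{eq:C},
\[
|[Dx_i,x_j]|\leq\sum_l|\Omega_{lj}|=[Dx_j,x_j].
\]
The same holds with $i$ and $j$ exchanged. It follows that two parallel nonzero vectors $x_i,x_j$ are equal up to sign. It also follows that $[Dx,x]\geq0$ on $\Span(x_i,x_j)$. The difference $\gamma[x,x]-[Dx,x]$ is $\gamma'-\gamma$ times the square of the last coordinate of $x$, and the form is positive definite where that coordinate vanishes. Therefore
\begin{equation}\label{eq:spacelike}
[x,x]>0\quad\text{for every nonzero }x\in\Span(x_i,x_j).
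\end{equation}

Fix $i_0\in S$. Choose new coordinates $(a,b,c)$ in which the form is $aa'+bb'-cc'$ and $x_{i_0}$ lies on the first axis, and write $x_i=(a_i,b_i,c_i)$. By \eqref{eq:spacelike}, either $|b_i|>|c_i|$ or $b_i=c_i=0$. We may change the sign of any $x_i$, provided that we change the signs of the corresponding rows and columns of $C$ and $\Omega$. So we may assume that each $i\in S$ has either $a_i>0$, or $a_i=0$ and $b_i<0$. Parallel nonzero vectors $x_i$ are now equal. Let
\[
S_1:=\{i\in S:b_i\geq0\},\qquad S_2:=\{i\in S:b_i<0\}.
\]
If $i$ and $j$ lie in the same part, then $[x_i,x_j]>0$, and so $C_{ij}=1$.

The block of $C$ between the parts is monotone, in the following sense. Let $i,i'\in S_1$ with $x_i\neq x_{i'}$. The vector $x_i/a_i-x_{i'}/a_{i'}=(0,b,c)$ is nonzero, so $|b|>|c|$ by \eqref{eq:spacelike}. Exchanging $i$ and $i'$ if necessary, assume that $b<0$. For every $j\in S_2$ we then have
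\[
\Omega_{ij}/a_i-\Omega_{i'j}/a_{i'}=bb_j-cc_j>0 .
\]
Hence $\Omega_{ij}>0$ or $\Omega_{i'j}<0$, and in either case $0\leq C_{ij}-C_{i'j}\leq2$.

Choose a nonzero $f\in\Span(u,v,w)$ whose restrictions $f^{(1)}$ to $S_1$ and $f^{(2)}$ to $S_2$ both sum to zero, and put $g=Cf$. For $i\in S_1$ we have $g_i=\sum_{j\in S_2}C_{ij}f_j$. We claim that
\[
|g_i-g_{i'}|\leq\|f^{(2)}\|_1\qquad\text{for all }i,i'\in S_1 .
\]
If $x_i=x_{i'}$, this holds because $g\in\Span(u,v,w)$. Otherwise it follows from the monotonicity and the identity $g_i-g_{i'}=\sum_{j\in S_2}(C_{ij}-C_{i'j}-1)f_j$. Since $f^{(1)}$ sums to zero, we conclude that
\[
\gamma\|f\|^2\leq f^TCf=2\sum_{i\in S_1}f_ig_i\leq\|f^{(1)}\|_1\|f^{(2)}\|_1\leq\tfrac14\|f\|_1^2\leq\tfrac n4\|f\|^2 .
\]

Thus $\gamma\leq n/4$. As $\gamma>2$, this implies $n\geq9$. Three mutually orthogonal regular simplices, each with at least $\lfloor n/3\rfloor$ vertices, show that $\theta(d,3)\leq1/(\lfloor n/3\rfloor-1)$. Hence $\gamma>\lfloor n/3\rfloor\geq n/4$, a contradiction.
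\end{proof}

\paragraph{Entropy and indefinite variance.} We turn to Theorem~\ref{thm:asym}. The idea behind Lemma~\ref{lem:entropy} is that an extremal measure has almost no variance in the negative directions.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
By hypothesis, $V\geq0$. Fix $b>0$, and consider
\[
G(\pi):=h(\pi)-\frac d2\log\bigl(V(\pi)+b\bigr)
\]
on the probability measures on $\supp\sigma$, where $h=-\infty$ for measures with no density. In the weak topology, $h$ is upper semicontinuous and $V$ is continuous. So $G$ has a maximizer $\pi_0=f_0\sigma$. Write $V_0=V(\pi_0)$, and let $Z\sim\pi_0$.

The density $f_0$ is positive $\sigma$-almost everywhere. Otherwise, moving mass $t$ uniformly onto its zero set would change $G$ by $t\log(1/t)$ plus a term of order $t$, and this is positive for small~$t$. Hence the covariance matrix of $Z$ is positive definite. By simultaneous diagonalization, there are linear coordinates $y_1,\dots,y_n$ on $\R^n$ such that the variables $y_i(Z)$ are uncorrelated and
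\[
[z,z]=\sum_is_iy_i(z)^2,\qquad s_i\in\{1,0,-1\}.
\]
At most $d$ of the $s_i$ equal $1$. The corresponding coordinates, padded with zeros, form a majorant $L$.

Fix $i$ with $s_i=1$, and put $g=y_i-\E y_i(Z)$ and $a=\E g(Z)^2$. For small $t$, the measures $\pi_\pm=(1\pm tg)\pi_0$ are probability measures. Their means differ from $\E Z$ only in the $i$th coordinate, by $\pm ta$. Therefore
\[
\frac{h(\pi_+)+h(\pi_-)}2=h(\pi_0)-\frac{t^2a}2+o(t^2),\qquad \frac{V(\pi_+)+V(\pi_-)}2=V_0-t^2a^2 .
\]
By the maximality of $\pi_0$ and the concavity of the logarithm,
\[
0\geq\frac{G(\pi_+)+G(\pi_-)}2-G(\pi_0)\geq\frac{t^2}2\Bigl(\frac{da^2}{V_0+b}-a\Bigr)+o(t^2).
\]
So $a\leq(V_0+b)/d$. Summing over the at most $d$ coordinates of $L$ gives
\begin{equation}\label{eq:flat}
\E\|LZ-\E LZ\|^2\leq V_0+b .
\end{equation}

Let $\xi$ be uniform in the ball of radius $r$ about the origin of $\R^d$, and independent of $Z$. Let $p$ be the Gaussian density with mean $\E LZ$ and covariance $\tau I$, where $\tau=(V_0+b+r^2)/d$. The function $q(z):=\E_\xi\,p(Lz+\xi)$ satisfies
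\[
\int q\,d\sigma=\int_{\R^d}p(x)\,\frac{\sigma(L^{-1}B(x,r))}{\vol B(x,r)}\,dx\leq\rho .
\]
By Gibbs' inequality, Jensen's inequality and \eqref{eq:flat},
\[
h(\pi_0)-\log\rho\leq-\E\log q(Z)\leq-\E\log p(LZ+\xi)\leq\frac d2\log(2\pi e\tau).
\]
Now let $\pi$ be arbitrary. Since $G(\pi)\leq G(\pi_0)$ and $V_0\geq0$, we get
\[
h(\pi)\leq\log\rho+\frac d2\log\Bigl(\frac{2\pi e}d\bigl(V(\pi)+b\bigr)\Bigl(1+\frac{r^2}b\Bigr)\Bigr).
\]
Taking the infimum over $b>0$ proves the lemma.
\end{proof}

\paragraph{From entropy to sphere packings.} To keep our estimates uniform in the dimension, we pass from small packings to large ones by random thinning, in the manner of Mat\'ern \cite{Mat}. A set is \emph{$a$-separated} if its points are at pairwise distances at least $a$.

\begin{lemma}\label{lem:thin}
Let a compact group act transitively by isometries on a compact metric space $X$, with invariant probability measure $\mu$. Let $Y\subseteq X$ be nonempty and $a$-separated, and let $U$ be its open $a$-neighborhood. Then $X$ contains an $a$-separated set of size at least $|Y|/\mu(U)$.
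\end{lemma}

\begin{proof}
Let $g_1,g_2,\dots$ be independent Haar-distributed group elements. Keep those points of $g_jY$ that lie outside $g_iU$ for all $i<j$. The kept points are $a$-separated, and their expected number is $|Y|\sum_{j\geq1}(1-\mu(U))^{j-1}=|Y|/\mu(U)$.
\end{proof}

Applying this to a large flat torus, we see that an $a$-separated subset $Y$ of a ball of radius $R$ in $\R^m$ satisfies
\begin{equation}\label{eq:finite}
|Y|\leq\Delta_m\Bigl(\frac{2(R+a)}a\Bigr)^m .
\end{equation}

\begin{prop}\label{prop:lower}
Let $d\geq2$, and let $\phi>0$ be smaller than a suitable absolute constant. If $\pos(d,k)\leq1-\phi^2/2$, then
\[
n\leq c_d\,\Delta_{d-1}(2/\phi)^{d-1}\exp\bigl(O(d\phi^{1/3})\bigr).
\]
\end{prop}

\begin{proof}
Let $A$ attain $\pos(d,k)$, and put $[z,z']=z^TAz'$. Set $r=\phi^{1/2}$ and $\eta=\phi^{1/6}$. Let $\sigma$ be the measure on the points $te_i$ with $\eta\leq|t|\leq1/\eta$ that equals $|t|^{d-1}dt$ on each of the $n$ axes. For $z=te_i$ and $z'=t'e_j$ we have
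\begin{equation}\label{eq:sep}
[z-z',z-z']\geq(|t|-|t'|)^2+\begin{cases}\phi^2|tt'|&\text{if }i\neq j,\\0&\text{if }i=j.\end{cases}
\end{equation}
So $\sigma$ satisfies the two conditions on the support in Lemma~\ref{lem:entropy}. We claim that the remaining hypothesis holds with
\begin{equation}\label{eq:rho}
\rho=\frac{\Delta_{d-1}}{\kappa_{d-1}}(2/\phi)^{d-1}\exp\bigl(O(d\phi^{1/3})\bigr).
\end{equation}

Let $L$ be a majorant, let $B$ be a ball of radius $r$ with center $w$, and suppose that $T=\supp\sigma\cap L^{-1}B$ is nonempty. Let $s$ be the least value of $|t|$ over $te_i\in T$. By \eqref{eq:sep}, every point of $T$ has $s\leq|t|\leq s+2r$. Since $\|L(te_i)\|\geq|t|$, we have $\|w\|\geq s-r$.

Slice $B$ by the hyperplanes $\langle x,w/\|w\|\rangle=\lambda$. A nonempty slice has $\lambda\geq s-2r>0$, and it is a $(d-1)$-dimensional ball of some radius $r_\lambda$. At most one point of each axis is mapped into a given slice. By \eqref{eq:sep}, points of $T$ on different axes have images at distance at least $\phi s$. So \eqref{eq:finite} bounds the number of points of $T$ mapped into each slice. Along an axis we have $|dt|=|t|\,d\lambda/\lambda$, and hence
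\begin{align*}
\sigma(T)&\leq\frac{(s+2r)^d}{s-2r}\,\Delta_{d-1}\Bigl(\frac2{\phi s}\Bigr)^{d-1}\int_{\|w\|-r}^{\|w\|+r}(r_\lambda+\phi s)^{d-1}\,d\lambda\\
&\leq\frac{(1+2r/s)^d}{1-2r/s}\,\Delta_{d-1}\Bigl(\frac2\phi\Bigr)^{d-1}\frac{\kappa_d(r+\phi s)^d}{\kappa_{d-1}} .
\end{align*}
The second step holds because the enlarged slices lie in a ball of radius $r+\phi s$. Both $r/s$ and $\phi s/r$ are at most $\phi^{1/3}$, so the claim follows.

Now put
\[
J:=\int_{\eta\leq|t|\leq1/\eta}|t|^{d-1}e^{-dt^2/2}\,dt,
\]
and let $\pi$ have density $e^{-dt^2/2}/(nJ)$ with respect to $\sigma$. This measure has mean zero, so $V:=V(\pi)=\E t^2$ and $h(\pi)=\log(nJ)+dV/2$. Lemma~\ref{lem:entropy} and the inequality $\log x\leq x-1$ give
\[
\log\frac{nJ}{\rho\,(2\pi/d)^{d/2}}\leq\frac d2\Bigl(1-V+2\log\bigl(\sqrt V+r\bigr)\Bigr)\leq\frac d2\Bigl(2r-\bigl(\sqrt V-1\bigr)^2\Bigr)\leq dr .
\]

It remains to estimate $J$. Let $X$ be a centered Gaussian vector in $\R^d$ with covariance $I/d$. Markov's inequality gives $\Pr[\|X\|>1/\eta]\leq\eta^2$, and the Chernoff bound gives $\Pr[\|X\|<\eta]\leq(e\eta^2)^{d/2}\leq e\eta^2$. In polar coordinates,
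\[
J=\frac{2(2\pi/d)^{d/2}}{d\kappa_d}\Pr\bigl[\eta\leq\|X\|\leq1/\eta\bigr]\geq\frac{2(2\pi/d)^{d/2}}{d\kappa_d}\bigl(1-4\phi^{1/3}\bigr).
\]
Thus $n\leq\frac12d\kappa_d\,\rho\,e^{dr}/(1-4\phi^{1/3})$, and \eqref{eq:rho} finishes the proof.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We match Proposition~\ref{prop:lower} by placing a piece of a dense sphere packing in a small cap, and then spreading copies of the cap over projective space.

\begin{prop}\label{prop:upper}
Let $d\geq2$, and let $\phi>0$ be smaller than a suitable absolute constant. Then there are at least
\[
c_d\,\Delta_{d-1}(2/\phi)^{d-1}\exp\bigl(-O(d\phi^{1/2})\bigr)
\]
unit vectors in $\R^d$ whose pairwise inner products have absolute value at most $1-\phi^2/2$.
\end{prop}

\begin{proof}
Give $\mathbb{RP}^{d-1}$ the metric $\min(\|x-y\|,\|x+y\|)$, where $x$ and $y$ are unit representatives. We need a large $\phi$-separated set. Put $r=\phi^{1/2}$. By averaging over translates of an optimal packing, the ball of radius $r$ about the origin of $\R^{d-1}$ contains a $\phi$-separated set of size at least $\Delta_{d-1}(2r/\phi)^{d-1}$. Its image $Y$ under $u\mapsto(u,\sqrt{1-\|u\|^2})$ is $\phi$-separated in $\mathbb{RP}^{d-1}$.

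If a unit vector represents a point of the $\phi$-neighborhood $U$ of $Y$, then its first $d-1$ coordinates form a vector of length at most $r+\phi$. A hemisphere has area $d\kappa_d/2=c_d\kappa_{d-1}$, and so
\[
\mu(U)\leq\frac{(r+\phi)^{d-1}}{c_d\sqrt{1-(r+\phi)^2}} .
\]
Lemma~\ref{lem:thin} now gives the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Define $\phi_0$ by $n=c_d\Delta_{d-1}(2/\phi_0)^{d-1}$. Since $1\leq c_d\leq d$ and $2^{-(d-1)}\leq\Delta_{d-1}\leq1$, we have $1\leq\phi_0\,n^{1/(d-1)}\leq4$. So we must show that each of the three numbers equals $\frac12\phi_0^2\bigl(1+O(\phi_0^{1/3})\bigr)$. They all lie in $[0,1]$, so we may assume that $\phi_0$ is smaller than any prescribed absolute constant.

Put $\phi_\pm=\phi_0\exp(\pm K\phi_0^{1/3})$, where $K$ is a large absolute constant. For $\phi=\phi_+$, the bound in Proposition~\ref{prop:lower} is less than $n$. For $\phi=\phi_-$, Proposition~\ref{prop:upper} supplies at least $n$ vectors. Together with \eqref{eq:chain}, this yields
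\[
\tfrac12\phi_-^2\leq1-\theta(d,k)\leq1-\off(d,k)\leq1-\pos(d,k)\leq\tfrac12\phi_+^2 .\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

\begin{itemize}[leftmargin=*]
\item Is $\off(d,k)=\theta(d,k)$ for all $d$ and $k$? Lemma~\ref{lem:stress} holds in general, and so does the absence of crossings in the proof of Theorem~\ref{thm:exact}(a). The step that is special to $d\leq3$ is the passage from a stress on a graph to a polytope.

\item We doubt that $\pos(d,k)=\theta(d,k)$ in general. Index a matrix by the $2$-subsets of a $9$-element set, and put $A_{ST}=(2|S\cap T|-1)/3$. It has eight positive eigenvalues, so $\pos(8,28)\leq1/3$. We know of no $36$ lines in $\R^8$ with coherence at most $1/3$. Can one prove that there are none?

\item Theorem~\ref{thm:asym} is informative only when $k^{1/d}$ is large. Does $\theta(d,k)-\off(d,k)$ tend to zero when $k=\lfloor e^{cd}\rfloor$, with $c>0$ fixed and $d\to\infty$? A positive answer would identify the best constants in Alon's lemma with the rates of antipodal spherical codes.

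\item Our proofs are for the real field. Do the two theorems have complex analogues? For $d=2$, the question is whether the best complex approximations of the identity in rank two always come from solutions of the Tammes problem on $S^2$.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{Alon} N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.}, 18:3--15, 2009.

\bibitem{BC} B.~Bukh and C.~Cox. Nearly orthogonal vectors and small antipodal spherical codes. \emph{Israel J. Math.}, 238:359--388, 2020.

\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska. The sphere packing problem in dimension 24. \emph{Ann. of Math.}, 185:1017--1033, 2017.

\bibitem{CHS} J.~H. Conway, R.~H. Hardin, and N.~J.~A. Sloane. Packing lines, planes, etc.: packings in Grassmannian spaces. \emph{Experiment. Math.}, 5:139--159, 1996.

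\bibitem{CFM} T.~A. Courtade, M.~Fathi, and D.~Mikulincer. Stochastic proof of the sharp symmetrized Talagrand inequality. \emph{C. R. Math.}, 362, 2024.

\bibitem{Eld} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{Hales} T.~C. Hales. A proof of the Kepler conjecture. \emph{Ann. of Math.}, 162:1065--1185, 2005.

\bibitem{Izm} I.~Izmestiev. The Colin de Verdi\`ere number and graphs of polytopes. \emph{Israel J. Math.}, 178:427--444, 2010.

\bibitem{Lov} L.~Lov\'asz. Steinitz representations of polyhedra and the Colin de Verdi\`ere number. \emph{J. Combin. Theory Ser. B}, 82:223--236, 2001.

\bibitem{Mal} Y.~Malykhin. On the structure of low-rank matrices that approximate the identity matrix. arXiv:2412.09302, 2024.

\bibitem{Mat} B.~Mat\'ern. \emph{Spatial Variation}. Second edition, Springer, 1986.

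\bibitem{MP} D.~G. Mixon and H.~Parshall. Globally optimizing small codes in real projective spaces. \emph{SIAM J. Discrete Math.}, 35:234--249, 2021.

\bibitem{NNR} M.~Nasz\'odi, F.~Nazarov, and D.~Ryabogin. Fine approximation of convex bodies by polytopes. \emph{Amer. J. Math.}, 142:809--820, 2020.

\bibitem{Nik} V.~Nikiforov. Extrema of graph eigenvalues. \emph{Linear Algebra Appl.}, 482:158--190, 2015.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel. The extremals of Minkowski's quadratic inequality. \emph{Duke Math. J.}, 171:957--1027, 2022.

\bibitem{STW} V.~Sivashankar, Q.~Tang, and T.~Wakhare. Graph eigenvalues and projection constants. arXiv:2608.02429, 2026.

\bibitem{Via} M.~Viazovska. The sphere packing problem in dimension 8. \emph{Ann. of Math.}, 185:991--1015, 2017.

\end{thebibliography}

\end{document}
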